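\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Tbb}{\mathbb T}
\newcommand{\Sbb}{\mathbb S}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Jpar}{J^\parallel}
\newcommand{\sigf}{\sigma_{\mathrm f}}
\newcommand{\Cs}{C_\star}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent{\bf #1. \it #2.}}

\title{\bf Future completeness of torus-symmetric Einstein--Euler\\ spacetimes with square-integrable connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

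\begin{document}
\maketitle

\begin{abstract}
We consider the Einstein--Euler equations with $\Tbb^2$ symmetry on $\Tbb^3$ and zero cosmological constant, in the finite-energy class of Le Floch and LeFloch. In the expanding regime, their theory yields a foliation along which the area $t$ of the orbits and the spatial volume are unbounded. We prove that these spacetimes are \emph{future timelike and null geodesically complete}. The data may be arbitrarily large, the twists and the fluid momentum along the orbits need not vanish, and shocks, cavitation, and impulsive gravitational waves may occur. The theorem rests on two pointwise estimates, $\Omega\gtrsim t^{-15/16}$ for the lapse and $|K|\lesssim t^{-1/16}$ for the twists. We derive them from an invariant domain for the null derivatives of the orbit metric, coupled to a maximum principle along the fluid flow.
\end{abstract}

\tableofcontents

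\section{Introduction}

\subsection{Global geometry in the expanding regime}

\paragraph{Areal foliations.}
We study spacetimes with Cauchy surface $\Tbb^3$ and two commuting spacelike Killing fields $\del_y,\del_z$, which solve
\begin{equation}\label{EE}
\mathrm{Ric}-\tfrac12\,\mathrm{Scal}\,g=(\mu+p)\,u\otimes u+p\,g,\qquad 0\le p\le\mu .
\end{equation}
The area $t$ of the symmetry orbits is used as a time function. Le Floch and LeFloch \cite{LL} formulated this problem for metrics whose connection is only square-integrable, and introduced a class of weak solutions called \emph{tame flows}. For large future-expanding data, their main result \cite[Theorem 1.1]{LL} gives a development $[t_0,+\infty)\times\Tbb^3$. Its foliation is complete in the sense that area and volume tend to infinity.

\paragraph{From areal time to affine time.}
An observer normal to the slices measures the time $\int\Omega\,dt$, where $\Omega$ is the lapse. The lower bounds on $\Omega$ in \cite{LL}, and in the sequel \cite{LL2}, degenerate as the time interval grows. They do not prevent an observer or a light ray from reaching $t=+\infty$ in finite affine time. Our purpose is to exclude this for all data.

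\paragraph{The role of the twists.}
Gravitational waves and fluid pressure make the lapse grow. The twist $K$, which measures the non-integrability of the planes orthogonal to the orbits, has the opposite effect, and we need to bound it pointwise. In vacuum, $K$ is determined by two constants, and a change of unknowns removes it from the sources of the wave equations (cf.\ \cite{BIL}). When a fluid moves along the orbits, these constants become functions, which change in size and direction from one particle to the next. Moreover, the available energy estimate lets the spatial oscillation of $\log\Omega$ grow linearly in $t$, so that spatial averages give little pointwise information.

\subsection{Main results}

We work with \emph{admissible flows} (Definition~\ref{def-adm}), a class that contains every future-expanding tame flow (Proposition~\ref{prop-tame}). Geodesics are understood as in Definition~\ref{def-geo}, which includes all causal geodesics when the metric is smooth. For a constant covector $j=j_y\,dy+j_z\,dz$, we write $|j|_h$ for its norm in the metric $h$ of the orbits.

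\begin{theorem}[Future completeness of $\Tbb^2$-symmetric Einstein--Euler spacetimes]\label{thm-main}
Consider an admissible flow on $[t_0,+\infty)\times\Tbb^3$. There is a constant $C$, depending only on $t_0$, on a lower bound for the initial conformal length, and on the bound $I_0$ in \eqref{I0} for the flow near the initial slice, such that the following properties hold.
\begin{enumerate}
\item {\bf Lapse and twists.} Almost everywhere, and for every constant covector $j$,
\begin{equation}\label{main-bounds}
\Omega^{-1}+t|K|\le C\,t^{15/16},\qquad
|j|_h\big(\Omega^{-1}+t|K|\big)\le C\,(|j_y|+|j_z|)\,t^{15/16}.
\end{equation}
In particular, almost every curve normal to the slices has proper length at least $16\,C^{-1}(t^{1/16}-t_0^{1/16})$ between the areal times $t_0$ and $t$.

\item {\bf Geodesic completeness.} Along any future-directed timelike or null geodesic, with affine parameter $s$, the ratio $t^{-1}dt/ds$ is bounded. Hence every future-inextendible causal geodesic is future complete.

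\item {\bf Polynomial rate.} If the first derivatives of $h$ are essentially bounded near the initial slice, then $dt/ds\lesssim t^{15/16}$ and $t\lesssim(1+s)^{16}$ along each such geodesic.
\end{enumerate}
\end{theorem}

The uniformity of $C$ gives information on the unstable limits found in \cite{LL}, where oscillations of the geometry produce an additional stress-energy measure.

\begin{corollary}[Weak limits]\label{cor-limit}
Consider a sequence of future-expanding tame flows as in \cite[Theorem 1.2]{LL}. Any limit flow given by that theorem, with or without corrector, satisfies $\Omega^{-1}+t|K|\le Ct^{15/16}$ almost everywhere. Almost all of its normal curves thus have infinite length.
\end{corollary}

Theorem~\ref{thm-main} is an a priori statement about every admissible flow. The existence of such flows for large data is taken from \cite{LL} and plays no role in the proof.

\subsection{Further background and related works}

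\paragraph{Vacuum spacetimes.}
Future completeness of Gowdy spacetimes ($K=0$) is due to Ringstr\"om \cite{Ri04}. LeFloch and Smulevici \cite{LS-G} extended timelike completeness to weakly regular Gowdy metrics. With twists, they proved completeness for polarized data close to an asymptotic regime \cite{LS-P}. Further late-time results were obtained by Ringstr\"om \cite{Ri15} and by Berger, Isenberg, and Layne \cite{BIL}. These works determine the asymptotics through corrected energies.

\paragraph{Matter spacetimes.}
Global areal foliations with shocks go back to LeFloch and Rendall \cite{LR} in Gowdy symmetry. Dafermos and Rendall \cite{DR} proved future inextendibility of expanding symmetric spacetimes by an argument that does not require completeness. Without cosmological constant, completeness is known for Vlasov matter in hyperbolic symmetry under a size restriction \cite{Rein}, and for smooth polytropic perturbations of the Einstein--de Sitter universe \cite{BFW}. We know of no earlier completeness theorem for large solutions to \eqref{EE} with a fluid and twists.

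\subsection{Overview of the method}

We do not determine the asymptotics, and instead close a loop of three pointwise implications.
\begin{itemize}
\item An upper bound on the twists yields a lower bound on the lapse (Section~\ref{sec3}).
\item Where the weight $\Omega^{-2}+t^2|K|^2/4$ is large, the null derivatives of the orbit metric lie in a small disk, up to a controlled remainder (Section~\ref{sec4}). The reason is that the weight can grow rapidly along a light ray only through a redshift, which also damps gravitational waves.
\item The twist covector is carried by the fluid. Near its maximum, its norm therefore grows no faster than this disk allows (Section~\ref{sec5}).
\end{itemize}
The geodesic equation is then treated in Section~\ref{sec6}.

Several ingredients have earlier sources. Propagating null derivatives along the opposite null direction is the light-cone method of \cite{Mo,BCIM}. The shift by $1/2$ in \eqref{X-I} is a pointwise counterpart of the energy used in \cite{LS-G}, halfway between the Gowdy and Ernst variables. An almost-monotonicity formula along geodesics also appears in \cite{LS-G}. Our weight is modeled on the mass function of rotating $(2+1)$-dimensional spacetimes \cite{BTZ}. The transport law for the twists is from \cite{LL}.

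\section{A null formulation of the field equations}\label{sec2}

\subsection{Spacetime metrics in areal gauge}

Following \cite{LL}, we write $g=-(e^0)^2+(e^1)^2+(e^2)^2+(e^3)^2$ with
\begin{equation}\label{frame}
\begin{aligned}
e^0&=\Omega\,dt, & e^2&=t^{1/2}e^{P/2}\big(dy+Q\,dz+(G+QH)\,dx\big),\\
e^1&=\Omega\lambda\,dx, & e^3&=t^{1/2}e^{-P/2}(dz+H\,dx),
\end{aligned}
\end{equation}
where all coefficients depend on $(t,x)$ and $t\ge t_0>0$. We take $x$ to be the conformal length on the initial slice. Thus $\lambda(t_0,\cdot)=1$ and $x\in\Sbb:=\mathbb R/L_0\mathbb Z$, where $L_0$ is the initial conformal length. The twist is $K=K_2+iK_3$, with
\[
K_2=\Omega^{-2}\lambda^{-1}t^{1/2}e^{P/2}(G_t+QH_t),\qquad K_3=\Omega^{-2}\lambda^{-1}t^{1/2}e^{-P/2}H_t .
\]
The fluid is described by the frame components of $J=\sqrt{2(\mu+p)}\,u$. With $\Jpar=J_2+iJ_3$, they obey $J_0\le0$ and $J_0^2-J_1^2-|\Jpar|^2=2(\mu+p)$.

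We identify $\mathbb C$ with the Euclidean plane and set $\xi\cdot\eta=\operatorname{Re}(\bar\xi\eta)$. A covector $\kappa=(\kappa_y,\kappa_z)$ on the orbits has frame components
\[
[\kappa]:=t^{-1/2}\big(e^{-P/2}\kappa_y+i\,e^{P/2}(\kappa_z-Q\kappa_y)\big),\qquad |[\kappa]|=|\kappa|_h .
\]
The \textbf{twist covector} $\Kt$ is defined by $[\Kt]=tK$. Its components are the metric-weighted twists of \cite[Definition 7.1]{LL}.

\subsection{Equations along null directions}

We introduce the null derivatives and the \textbf{wave amplitudes}
\[
D_\pm:=t\,(\del_t\pm\lambda^{-1}\del_x),\qquad \alpha_\pm:=D_\pm P+i\,e^PD_\pm Q,
\]
together with the dimensionless quantities
\[
\begin{aligned}
k&:=\tfrac12t^2\Omega^2|K|^2, &\sigf&:=t^2\Omega^2\big(\mu-p+\tfrac12|\Jpar|^2\big), &\sigma&:=k+\sigf,\\
\nu_\pm&:=\tfrac12t^2\Omega^2(J_0\pm J_1)^2, & S&:=\tfrac12t^2\Omega^2\big(K^2+(\Jpar)^2\big).
\end{aligned}
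\]
The first-order system of \cite[Definition 2.2]{LL} contains the equations
\begin{subequations}\label{sys}
\begin{align}
t\,\lambda_t&=\sigma\lambda, \label{sys-lam}\\
D_\pm\log\Omega^2&=-\tfrac12+\tfrac12|\alpha_\pm|^2+\nu_\pm-\sigma, \label{sys-Om}\\
[D_\pm\Kt]&=t^2\Omega\,(J_1\pm J_0)\,\Jpar, \label{sys-K}\\
(\lambda\alpha_\pm)_t\mp(\alpha_\pm)_x&=\frac\lambda t\Big(\frac{\alpha_\pm-\alpha_\mp}2+S-i\,(\Imag\alpha_\mp)\,\alpha_\pm\Big). \label{sys-al}
\end{align}
\end{subequations}
Here \eqref{sys-Om} and \eqref{sys-K} are the sums and differences of the evolution and constraint equations for the lapse and the twists. To obtain \eqref{sys-al}, set $a=(\alpha_++\alpha_-)/2$ and $b=(\alpha_+-\alpha_-)/2$. The divergence and curl equations for $P,Q$ then read
\[
\begin{aligned}
(\lambda a)_t-b_x&=\tfrac\lambda t\big(S-i(\Imag a)\,a+i(\Imag b)\,b\big),\\
(\lambda b)_t-a_x&=\tfrac\lambda t\big(b-i(\Imag a)\,b+i(\Imag b)\,a\big),
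\end{aligned}
\]
and we add and subtract them. Since $0\le p\le\mu$, we have
\begin{equation}\label{cone}
|S|\le\sigma,\qquad 0\le\sigf\le\sqrt{\nu_+\nu_-},\qquad \Omega\,\big|[D_\pm\Kt]\big|\le2\sqrt{\nu_\pm\,\sigf}.
\end{equation}
In particular, $\lambda$ is non-decreasing in time and $\lambda\ge1$.

\subsection{The class of admissible flows}

\begin{definition}\label{def-adm}
A flow on $[t_0,+\infty)\times\Tbb^3$ is called \textbf{admissible} if the following conditions hold on every slab $(t_0,T)\times\Sbb$.
\begin{itemize}
\item[\rm(A1)] The functions $P,Q,\Kt$ are continuous up to the boundary, $\log\Omega$ and $\log\lambda$ are bounded, and $P,Q,\Kt,\log\Omega\in W^{1,1}$. Moreover $\alpha_\pm,J\in L^\infty_tL^2_x$, and \eqref{sys} holds in the sense of distributions.
\item[\rm(A2)] $\sigma\in L^2$.
\item[\rm(A3)] There is an integrable current $(N^0,N^1)$, with $\lambda|N^1|\le N^0$, such that $d\Kt=0$ almost everywhere on $\{N^0=0\}$ and
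\begin{equation}\label{Hlaw}
\big(f(\Kt)N^0\big)_t+\big(f(\Kt)N^1\big)_x=0\qquad\text{for every smooth function } f .
\end{equation}
\end{itemize}
\end{definition}

Condition (A3) says that the twist covector is carried by the fluid, and $N$ stands for the particle current. It follows from \eqref{sys-K} and particle conservation when $\mu$ and $u$ are locally bounded. If $\Jpar\equiv0$, one may take $N=0$.

\begin{proposition}\label{prop-tame}
Future-expanding tame Einstein--Euler flows, in the sense of \cite[Definition 4.4]{LL}, are admissible.
\end{proposition}

\begin{proof}
All references in this proof are to \cite{LL}. By Definitions 4.1 and 4.2, the fields $\alpha_\pm$ and $J$ belong to $L^\infty_tL^2_x\cap L^\infty_xL^2_t$, the functions $\log\Omega$ and $K$ are bounded and absolutely continuous in each variable, and \eqref{sys} holds. Lemma 6.9 bounds $\lambda(t,\cdot)/\lambda(t_0,\cdot)$. The mixed-norm bounds on $\alpha_\pm$ make $P$ and $Q$ H\"older continuous.

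The particle current is $\widehat N J$, where $\widehat N\lesssim1+|J_0|^q$ for some $q<1$ (Proposition 3.3), and tameness implies $|\Jpar|\lesssim\widehat N$. Hence $|d\Kt|\lesssim\widehat N|J_0|$. This function lies in the same mixed spaces with exponent $2/(1+q)>1$, so $\Kt$ is H\"older continuous. This proves (A1).

Lemma 7.6 states that $\mu+p\in L^2$ and $\Jpar\in L^4$ in spacetime, which gives (A2). Finally, take $(N^0,N^1)=t\Omega\widehat N\,(-\lambda J_0,J_1)$. We have just seen that $|d\Kt|\lesssim N^0$, and \eqref{Hlaw} is the divergence law for the twists, established for tame flows in Section 7.2.
\end{proof}

We fix an initial slab $\Sigma_0=(t_0,t_0')\times\Sbb$, with $t_0<t_0'\le2t_0$, and a number $I_0$ such that
\begin{equation}\label{I0}
\big\|(P,Q,K,\log\Omega)\big\|_{L^\infty(\Sigma_0)}+\operatorname*{ess\,sup}_{t_0<t<t_0'}\int_\Sbb\big(|\alpha_+|^2+|\alpha_-|^2\big)\lambda\,dx\le I_0 .
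\end{equation}

\subsection{A chain rule along null directions}

For $U\in L^2$ and $F\in L^1$ on a slab, we write $D_\pm U=F$ to mean
\begin{equation}\label{weakD}
(\lambda U)_t\pm U_x=\tfrac\lambda t\,(\sigma U+F)\qquad\text{in the sense of distributions.}
\end{equation}
This is meaningful by (A2), and it agrees with the pointwise derivative for bounded $W^{1,1}$ functions.

\begin{lemma}[Chain rule]\label{lem-chain}
If $U$ is vector-valued, $D_\pm U=F$, and $\varphi$ is a $C^1$ function with bounded gradient, then $D_\pm\varphi(U)=\varphi'(U)F$.
\end{lemma}

\begin{proof}
Let a superscript $\eps$ denote mollification in $t$ only. Since $\lambda_t$ and $U$ are square-integrable, $((\lambda U)_t)^\eps-(\lambda U^\eps)_t$ tends to zero in $L^1_{\rm loc}$. This is the commutator lemma \cite[Lemma II.1]{DL} for almost every fixed $x$, followed by dominated convergence in $x$. Therefore $U^\eps\in W^{1,1}_{\rm loc}$ and $\lambda U^\eps_t\pm U^\eps_x\to\lambda F/t$ in $L^1_{\rm loc}$. We apply the usual chain rule to $U^\eps$ and pass to the limit, using that $\varphi(U^\eps)\to\varphi(U)$ in $L^2_{\rm loc}$.
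\end{proof}

\section{A weight combining the lapse and the twists}\label{sec3}

\subsection{Constant covectors}

In this section, $(D,\beta,\nu)$ denotes either of the triples $(D_\pm,\alpha_\pm,\nu_\pm)$. For complex-valued $\xi$ we set $\nabla\xi:=D\xi+i(\Imag\beta)\,\xi$, so that $D(\xi\cdot\eta)=\nabla\xi\cdot\eta+\xi\cdot\nabla\eta$. To a nonzero covector $\kappa$ we associate the unit complex number
\[
n_\kappa:=-[\kappa]^2/|\kappa|_h^2 .
\]

\begin{lemma}\label{lem-cov}
For every constant covector $\kappa\ne0$,
\begin{equation}\label{cov}
D\log|\kappa|_h^2=\beta\cdot n_\kappa-1,\qquad \nabla n_\kappa=\beta-(\beta\cdot n_\kappa)\,n_\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Differentiation gives $2D[\kappa]=-[\kappa]-\beta\overline{[\kappa]}-i(\Imag\beta)[\kappa]$, that is,
\[
2D\log[\kappa]=-1+\beta\,\overline{n_\kappa}-i\Imag\beta .
\]
The real part is the first identity. The imaginary part gives $\nabla n_\kappa=i\,n_\kappa\Imag(\beta\,\overline{n_\kappa})$, which is the second one.
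\end{proof}

\subsection{Growth of the weight along light rays}

We treat two cases in parallel. They correspond to the angular momentum and to the mass of a geodesic.
\begin{itemize}
\item \textbf{Case I}: $M:=|j|_h$, where $j=dy$ or $j=dz$. We then write $n:=n_j$.
\item \textbf{Case II}: $M:=1$.
\end{itemize}
In both cases we define the \textbf{weight} $W$ by
\begin{equation}\label{RYW}
R:=\frac{M^2}{\Omega^2},\qquad Y:=\frac{M^2|\Kt|_h^2}{4}=\frac k2\,R,\qquad W:=R+Y .
\end{equation}
The function $Y$ is continuous.

\begin{lemma}[Null derivatives of the weight]\label{lem-W}
Almost everywhere,
\begin{equation}\label{DW}
D\log W\le\sigma-\frac{|\beta-(1+k)n|^2}{2(1+k)}\ \ \text{(Case I)},\qquad
D\log W\le\sigma+\frac{1-k}2-\frac{|\beta|^2}{2(1+k)}\ \ \text{(Case II)}.
\end{equation}
In particular, $D\log W\le\sigma+1/2$ in both cases.
\end{lemma}

\begin{proof}
Consider Case II, so that $\Omega^2W=1+k/2$. By \eqref{cov} and \eqref{cone},
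\[
\Omega^2DY\le\tfrac k2(|\beta|-1)+\sqrt{2k\nu\sigf}\le\tfrac k2(|\beta|-1)+\nu+\tfrac k2\sigf .
\]
By \eqref{sys-Om}, we have $\Omega^2DR=\frac12-\frac12|\beta|^2-\nu+k+\sigf$. The flux $\nu$ cancels in the sum, and
\[
\Omega^2DW\le\big(1+\tfrac k2\big)\sigf+\tfrac12(1+k)+\tfrac k2|\beta|-\tfrac12|\beta|^2 .
\]
We insert $2|\beta|\le(1+k)+|\beta|^2/(1+k)$. The right-hand side is then bounded by
\[
\Big(1+\frac k2\Big)\Big(\sigf+\frac{1+k}2-\frac{|\beta|^2}{2(1+k)}\Big),
\]
which is the claim since $\sigf=\sigma-k$. In Case I we add $D\log|j|_h^2=\beta\cdot n-1$ and complete the square.
\end{proof}

\subsection{Controlling the lapse from the twists}

We set $\gamma:=15/8$. Let $\Cs$ be a constant such that
\begin{equation}\label{C-init}
W\le\tfrac12\Cs t^\gamma\qquad\text{on }\Sigma_0 .
\end{equation}
It will be fixed in Section~\ref{sec5}. Until then, we work on a slab on which the \textbf{bootstrap bound}
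\begin{equation}\label{boot}
Y\le\Cs t^\gamma\qquad\text{on }[t_0,T]\times\Sbb
\end{equation}
holds, and we use the normalized weight $w:=W/(\Cs t^\gamma)$.

\begin{lemma}[Lower bound on the lapse]\label{lem-R}
Under \eqref{C-init} and \eqref{boot}, almost everywhere,
\begin{equation}\label{wbound}
w\le\min\big(r\,(1+\tfrac k2),\ 1+r\big),\qquad r:=\tfrac{16}{15}\ \ \text{(Case I)},\quad r:=\tfrac{16}{11}\ \ \text{(Case II)}.
\end{equation}
\end{lemma}

\begin{proof}
Recall that $a=(\alpha_++\alpha_-)/2$. We average the two equations \eqref{sys-Om} and use $\sigf\le(\nu_++\nu_-)/2$ to get
\[
t\,\del_t\log\Omega^{-2}\le\tfrac12-\tfrac12|a|^2+k .
\]
In Case I we add $t\del_t\log|j|_h^2=a\cdot n-1$ and find $t\del_t\log R\le k-\frac12|a-n|^2$. Hence $tR_t\le2Y$. In Case II we have $tR_t\le\frac12R+2Y$. Integration in time gives $R\le r\Cs t^\gamma$, with $r=2/\gamma$ and $r=2/(\gamma-\frac12)$ respectively. We conclude from $W=(1+k/2)R=R+Y$.
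\end{proof}

\section{An invariant domain for the gravitational waves}\label{sec4}

\subsection{The excess functions}

We measure the distance of $\alpha_\pm$ to a disk whose size decreases with $w$. The \textbf{excess functions} $X_\pm$ are
\begin{align}
X_\pm&:=\max\Big(0,\ \big|\alpha_\pm+(\tfrac12+B)\,n\big|-\tfrac32-2B\Big), & B&:=\tfrac9{10}\,w^{-3/4} &&\text{(Case I)},\label{X-I}\\
X_\pm&:=\max\big(0,\ |\alpha_\pm|-1-B\big), & B&:=\tfrac95\,w^{-1} &&\text{(Case II)}.\label{X-II}
\end{align}
In both cases $X_\pm\le\max(0,|\alpha_\pm|-B)$. In Case I the disk is off-center. It is narrow in the direction $n$, in which $|j|_h$ grows.

\begin{proposition}[Balance inequality for the excess]\label{prop-excess}
Under \eqref{C-init} and \eqref{boot}, the functions $\Fc_\pm:=t^{-3/2}\,W X_\pm^2$ satisfy
\begin{equation}\label{Fbal}
(\lambda\Fc_\pm)_t\mp(\Fc_\pm)_x\le0\qquad\text{in the sense of distributions on }(t_0,T)\times\Sbb .
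\end{equation}
Consequently $\int_\Sbb\lambda\Fc_\pm\,dx\le\Ec$ for almost every time, where $\Ec$ depends only on $t_0$ and $I_0$.
\end{proposition}

\subsection{Proof of the balance inequality}

\begin{proof}
We fix a sign and write $\alpha=\alpha_\pm$, $X=X_\pm$, $D=D_\mp$, and $\beta=\alpha_\mp$. By \eqref{sys-al} and \eqref{weakD}, we have $\nabla\alpha=\frac12(\alpha-\beta)-\sigma\alpha+S$. Since $|S|\le\sigma$, every unit vector $e$ satisfies
\begin{equation}\label{ealpha}
e\cdot\nabla\alpha\le(\tfrac12-\sigma)(e\cdot\alpha-1)+\tfrac12(1-e\cdot\beta).
\end{equation}
On $\{X>0\}$, the excess is a smooth function of $U=(t,\alpha,P,Q,\Kt,\log\Omega)$, and we let $DX$ denote the expression given by the chain rule. Steps 1 to 3 prove the algebraic inequality
\begin{equation}\label{DX}
\Delta:=DX-(\tfrac12-\sigma)X\le0\qquad\text{almost everywhere on }\{X>0\}.
\end{equation}

\step{1}{Reduction in Case I}
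Let $e$ be the unit vector in the direction of $\alpha+(\frac12+B)n$. We decompose vectors along $n$ and $in$, and write $e=(c,e_\perp)$ and $\beta=(\beta_\parallel,\beta_\perp)$. With $A:=(2-c)B>0$, the definition of $X$ and \eqref{cov} give
\[
e\cdot\alpha-1=X+\tfrac12(1-c)+A,\qquad
DX=e\cdot\nabla\alpha+(\tfrac12+B)\,e_\perp\beta_\perp-A\,D\log B .
\]
The term $\frac12e_\perp\beta_\perp$ cancels with its opposite in \eqref{ealpha}. Setting $\zeta:=\beta-(1+k)n$, we have from Lemma~\ref{lem-W}
\[
D\log B\ge\frac34\Big(\gamma-\sigma+\frac{|\zeta|^2}{2(1+k)}\Big).
\]
Therefore
\[
\Delta\le\Big(\frac12-\sigma\Big)\Big(\frac{1-c}2+A\Big)+\frac{1-c\beta_\parallel}2+Be_\perp\beta_\perp-\frac{3A}4\Big(\gamma-\sigma+\frac{|\zeta|^2}{2(1+k)}\Big).
\]
The coefficient of $\sigma$ is $-\frac12(1-c)-\frac14A<0$, so we may replace $\sigma$ by $k\le\sigma$. Since $\beta_\parallel=1+k+\zeta_\parallel$ and $\beta_\perp=\zeta_\perp$, this yields
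\[
\Delta\le\frac34(1-c)-\frac k2-A\Big(\frac{29}{32}+\frac k4\Big)-\frac c2\,\zeta_\parallel+Be_\perp\zeta_\perp-\frac{3A\,|\zeta|^2}{8(1+k)} .
\]
The maximum of the last three terms over $\zeta$ is
\[
\frac{2(1+k)}{3A}\Big(\frac{c^2}4+B^2(1-c^2)\Big)\le\frac{(1+k)\,c^2}{6A}+\frac29(1+k)A,
\]
where we used $3(1-c^2)\le(2-c)^2$. As $\frac{29}{32}-\frac29>\frac23$ and $\frac14>\frac29$, we arrive at
\begin{equation}\label{psi}
\Delta\le\psi(c):=\frac34(1-c)-\frac k2-\frac23(2-c)B+\frac{(1+k)\,c^2}{6(2-c)B}.
\end{equation}

\step{2}{Conclusion in Case I}
From $w^{3/4}\le(1+3w)/4$ we get $B\ge18/(5+15w)$. By \eqref{wbound}, $15w\le\min(16+8k,31)$, so
\[
B\ge\frac12,\qquad B\ge\frac{18}{21+8k}.
\]
For fixed $k$ and $B$, the function $\psi$ is convex on $[-1,1]$, and it suffices to check the endpoints. We find
\[
\psi(1)\le-\frac k2-\frac13+\frac{1+k}3\le0,\qquad
\psi(-1)\le\frac32-\frac k2-2B+\frac{1+k}9\le\frac{29-7k}{18}-\frac{36}{21+8k}.
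\]
The last expression is negative, because $(29-7k)(21+8k)=609+85k-56k^2<642<18\cdot36$.

\step{3}{Case II}
Here we take $e=\alpha/|\alpha|$, so that $e\cdot\alpha-1=X+B$ and $DX=e\cdot\nabla\alpha-B(\gamma-D\log W)$. By \eqref{ealpha} and Lemma~\ref{lem-W},
\[
\Delta\le\frac12+\frac{|\beta|}2-B\Big(\frac78+\frac k2+\frac{|\beta|^2}{2(1+k)}\Big)
\le\frac12+\frac{1+k}{8B}-B\Big(\frac78+\frac k2\Big).
\]
If $k\le1$, then \eqref{wbound} gives $w\le\frac{24}{11}$ and $B\ge\frac45$. Hence $\Delta\le\frac{21+5k}{32}-\frac{7+4k}{10}<0$. If $k\ge1$, then $w\le\frac{27}{11}$ and $B\ge\frac23$. Hence $\Delta\le\frac{11+3k}{16}-\frac{7+4k}{12}=\frac{5-7k}{48}<0$. This completes the proof of \eqref{DX}.

\step{4}{Dealing with weak solutions}
For $l\ge1$, let $\theta_l$ be a non-decreasing $C^1$ function with $0\le\theta_l(\rho)\le\rho$ on $[0,+\infty)$, equal to $\rho$ on $[0,l]$ and constant on $[l+2,+\infty)$. The function
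\[
\varphi_l(U):=X\,\theta_l(XW/t)
\]
is $C^1$. Its gradient is bounded as long as the components of $U$ other than $\alpha$ stay in a compact set, which they do on the slab. Thus Lemma~\ref{lem-chain} applies. By \eqref{DX} and $D\log W\le\sigma+\frac12$, we have $D(XW/t)\le0$ on $\{X>0\}$. Hence $D\varphi_l\le(\frac12-\sigma)\varphi_l$, which by \eqref{weakD} means
\[
(\lambda\varphi_l)_t\mp(\varphi_l)_x\le\lambda\varphi_l/(2t).
\]
As $l\to+\infty$, the functions $t^{-1/2}\varphi_l$ converge to $\Fc_\pm$ in $L^1$, and \eqref{Fbal} follows. The integral of $\lambda\Fc_\pm$ is therefore essentially non-increasing. Near $t_0$ it is bounded in terms of $t_0$ and $I_0$, since $X_\pm\le|\alpha_\pm|$.
\end{proof}

\section{A maximum principle for the twists}\label{sec5}

\subsection{A potential for the excess}

The excess need not vanish for square-integrable data. The next lemma shows that its cumulated effect along causal directions is finite.

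\begin{lemma}\label{lem-pot}
Under \eqref{C-init} and \eqref{boot}, there is a function $\Phi$ on $(t_0,T)\times\Sbb$ with $\Phi_x\in L^1$ and
\[
0\le\Phi\le\Phi_*:=\Ec\big(2t_0^{-11/8}+8t_0^{-3/8}/L_0\big),\qquad
\Phi_t\pm\lambda^{-1}\Phi_x\le-2\,t^{-11/8}\Fc_\pm ,
\]
the last inequalities being understood in the sense of distributions.
\end{lemma}

\begin{proof}
Set
\[
I(t,x):=\sum_\pm\int_0^{L_0}\Big(1-\frac{x'}{L_0}\Big)(\lambda\Fc_\pm)(t,x\pm x')\,dx'\in[0,2\Ec].
\]
Integration by parts in $x'$, together with \eqref{Fbal} and $\lambda\ge1$, gives
\[
I_t\le-\Fc_+-\Fc_-+2\Ec/L_0,\qquad \big|\lambda^{-1}I_x+\Fc_+-\Fc_-\big|\le\Ec/L_0 .
\]
Thus $I_t\pm\lambda^{-1}I_x\le-2\Fc_\pm+3\Ec/L_0$. The function $\Phi:=t^{-11/8}I+8\Ec t^{-3/8}/L_0$ has the required properties.
\end{proof}

\subsection{Closing the bootstrap}

Since $\Phi_*$ depends neither on $\Cs$ nor on $T$, we can now fix $\Cs$ so that \eqref{C-init} holds and
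\[
\eta:=21\,\Phi_*/\Cs\le1/400 .
\]

\begin{proposition}[Pointwise control of the twists]\label{prop-Y}
In both cases, $Y\le\Cs t^\gamma$ on $[t_0,+\infty)\times\Sbb$.
\end{proposition}

\begin{proof}
By continuity, it suffices to show that \eqref{boot} implies $Y\le e^{-1/200}\Cs t^\gamma$ on the same slab. Fix a point $(t_1,x_1)$ with $t_0<t_1<T$ and $\kappa:=\Kt(t_1,x_1)\ne0$. We freeze the twist covector at this value and set
\[
Y_\kappa:=\tfrac14M^2|\kappa|_h^2,\qquad Z:=\max\Big(0,\ \log\frac{Y_\kappa}{\Cs t^\gamma}+\frac1{100}\Big).
\]
Our aim is to prove $Z(t_1,x_1)\le2\eta$.

Choose $\delta>0$ so small that $|Y-Y_\kappa|\le\Cs t^\gamma/100$ on the open subset $O:=\{|\Kt-\kappa|<\delta\}$ of the slab. Where $Z>0$ in $O$, we then have $Y\ge\frac{49}{50}\Cs t^\gamma$, and hence $w\ge\frac{49}{50}$. In view of \eqref{C-init}, $Z$ vanishes on $O\cap\Sigma_0$.

\step{1}{Growth rate near the maximum}
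In Case I, \eqref{cov} gives $D_\pm\log Y_\kappa=\alpha_\pm\cdot(n+n_\kappa)-2$. Let $d:=|n+n_\kappa|\in[0,2]$, so that $n\cdot(n+n_\kappa)=d^2/2$. By \eqref{X-I},
\[
\alpha_\pm\cdot(n+n_\kappa)\le\big(\tfrac32+2B+X_\pm\big)\,d-\big(\tfrac12+B\big)\,\tfrac{d^2}2 .
\]
The right-hand side is increasing in $d\in[0,2]$, whence $D_\pm\log Y_\kappa\le2B+2X_\pm$. In Case II we have $D_\pm\log Y_\kappa\le|\alpha_\pm|-1\le B+X_\pm$.

In both cases, $w\ge\frac{49}{50}$ implies
\[
D_\pm\log Y_\kappa-\gamma\le\tfrac{90}{49}-\tfrac{15}8+2X_\pm\le2X_\pm-\tfrac1{40}\le40X_\pm^2\le42\,t^{-3/8}\Fc_\pm/\Cs .
\]
By Lemma~\ref{lem-pot}, the function $\Theta:=Z+21(\Phi-\Phi_*)/\Cs$ therefore satisfies
\begin{equation}\label{Theta}
Z-\eta\le\Theta\le Z,\qquad \Theta_t\le-\lambda^{-1}|\Theta_x|\quad\text{in the sense of measures on }O .
\end{equation}

\step{2}{Regularization}
Let $\Theta^\eps(t,x)$ be the average of $\Theta(t-t',x)$ against a smooth probability density supported in $0<t'<\eps$, and define $Z^\eps$ likewise. Since $\lambda(t-t',x)\le\lambda(t,x)$, averaging over the \emph{past} preserves the differential inequality:
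\begin{equation}\label{Theta-eps}
\Theta^\eps_t\le-\lambda^{-1}|\Theta^\eps_x| .
\end{equation}
This holds on the open set of points $(t,x)$ with $[t-\eps,t]\times\{x\}\subset O$. Since $\Theta$ is bounded, so is $\Theta^\eps_t$. By \eqref{Theta-eps}, $\Theta^\eps$ is thus locally Lipschitz continuous on this set, where $Z^\eps-\eta\le\Theta^\eps\le Z^\eps$.

\step{3}{Inside the fluid}
Take a smooth $f\ge0$, compactly supported in the ball of center $\kappa$ and radius $\delta$, and positive on the ball of radius $\delta/2$. For small $\eps$, \eqref{Theta-eps} holds near the support of $f(\Kt)$ when $t>t_0+\eps$, and $\max(0,\Theta^\eps)$ vanishes there at early times. Since $\lambda|N^1|\le N^0$, we have
\[
N^0\Theta^\eps_t+N^1\Theta^\eps_x\le0 .
\]
We test \eqref{Hlaw} against the Lipschitz function $\chi(t)\max(0,\Theta^\eps)$, where $\chi\ge0$ is non-increasing and vanishes near $T$. This gives
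\[
\iint(-\chi')\max(0,\Theta^\eps)\,f(\Kt)\,N^0\,dx\,dt\le0 .
\]
Hence $Z^\eps\le\eta$ almost everywhere on $\{f(\Kt)N^0>0\}$. Letting $\eps\to0$, we find that $N^0=0$ almost everywhere on the open set
\[
O':=\{Z>\eta,\ |\Kt-\kappa|<\delta/2\}.
\]
By (A3), $\Kt$ is locally constant on $O'$.

\step{4}{Across vacuum regions}
If $(t_1,x_1)\notin O'$, then $Z(t_1,x_1)\le\eta$ and we are done. Otherwise, let $(t_2,t_1]$ be the largest interval on which $(t,x_1)\in O'$. We have $t_2>t_0$, and $\Kt=\kappa$ on $[t_2,t_1]\times\{x_1\}$. This closed segment thus lies in $O$, and $Z(t_2,x_1)=\eta$. By \eqref{Theta-eps}, $\Theta^\eps$ is non-increasing along it, so that
\[
Z^\eps(t_1,x_1)-\eta\le Z^\eps(t_2,x_1).
\]
In the limit we obtain $Z(t_1,x_1)\le2\eta\le1/200$. Since $Y=Y_\kappa$ at $(t_1,x_1)$, this is the desired improvement.
\end{proof}

\section{Completeness of causal geodesics}\label{sec6}

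\subsection{The Hessian of the area}

Let $V$ be a future-directed causal vector. We denote its frame components by $V^0$, $V^1$, and $V^\parallel=V^2+iV^3$. Its mass $m\ge0$ and its angular momentum $j$ are defined by $m^2=-g(V,V)$ and $j=(g(V,\del_y),g(V,\del_z))$, so that $V^\parallel=[j]$. We set
\[
\dot t:=dt(V)=\frac{V^0}\Omega,\qquad v:=\frac{V^1}{V^0},\qquad \omega:=\frac{V^\parallel}{V^0},\qquad
\mathsf M^2:=m^2+|j|_h^2=(1-v^2)(V^0)^2 .
\]
Writing $g=-\Omega^2dt^2+g^{(3)}$, we have
\[
\Omega^2\operatorname{Hess}t(V,V)=-(\log\Omega)_t\,(V^0)^2-2\lambda^{-1}(\log\Omega)_x\,V^0V^1-\tfrac12\big(\del_tg^{(3)}\big)(V,V).
\]
Differentiating the coframe \eqref{frame} gives
\[
\tfrac12\big(\del_tg^{(3)}\big)(V,V)=(\log(\Omega\lambda))_t\,(V^1)^2+\frac{|V^\parallel|^2+a\cdot(V^\parallel)^2}{2t}+\Omega\,V^1K\cdot V^\parallel .
\]
After substituting \eqref{sys-lam} and \eqref{sys-Om}, we obtain
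\begin{equation}\label{Hess}
\begin{aligned}
\frac{t\operatorname{Hess}t(V,V)}{\dot t^{\,2}}
={}&\frac{1+v^2}4-\frac{|\omega|^2}2+\frac{1-v^2}2\,\sigma-v\,t\Omega\,K\cdot\omega\\
&-\sum_\pm\Big((1\pm v)^2\Big(\frac{|\alpha_\pm|^2}8+\frac{\nu_\pm}4\Big)+\frac{\alpha_\pm\cdot\omega^2}4\Big).
\end{aligned}
\end{equation}

We fix Borel representatives of all fields such that $P,Q,K$ are continuous, $\Omega$ and $\lambda$ are positive, and \eqref{cone} holds everywhere. Then \eqref{Hess} defines the Hessian at every point. Apart from these requirements, the choice is arbitrary in the second part of Theorem~\ref{thm-main}.

\begin{lemma}[Upper bounds on the Hessian]\label{lem-Hess}
For every future-directed causal vector $V$,
\begin{align}
t\operatorname{Hess}t(V,V)&\le\big(\dot t+\tfrac12t\,\mathsf M|K|\big)^2,\label{H1}\\
t\operatorname{Hess}t(V,V)&\le\tfrac12\dot t^{\,2}+t\,\mathsf M|K|\,\dot t+\tfrac14t^2\mathsf M^2|K|^2+\frac{|j|_h^2}{4\Omega^2}\big(|\alpha_+|+|\alpha_-|\big).\label{H2}
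\end{align}
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{Hess}. The fluid contribution is non-positive, because \eqref{cone} gives
\[
2(1-v^2)\sigf\le(1+v)^2\nu_++(1-v)^2\nu_- .
\]
The twist contributions satisfy
\[
\frac{1-v^2}2\,k=\frac{t^2\mathsf M^2|K|^2}{4\dot t^{\,2}},\qquad |v\,t\Omega\,K\cdot\omega|\le\frac{t\,\mathsf M|K|}{\dot t}.
\]
Dropping the non-positive terms now gives \eqref{H2}. Finally, since $|\omega|^2\le(1+v)(1-v)$,
\[
\frac{|\alpha_\pm||\omega|^2}4-\frac{(1\pm v)^2|\alpha_\pm|^2}8\le\frac{(1\mp v)^2}8 .
\]
The wave terms thus contribute at most $(1+v^2)/4$, and \eqref{H1} follows from $(1+v^2)/2\le1$.
\end{proof}

\subsection{Geodesics with weak regularity}

We retain only the conservation laws and the time component of the geodesic equation. The completeness statement then applies to any stronger notion of geodesic.

\begin{definition}\label{def-geo}
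A \textbf{future-directed causal geodesic} is a locally absolutely continuous curve, defined for $s\in[0,s_*)$, whose tangent $V$ is causal with constant $m$ and $j$, and along which $t\in W^{2,1}_{\rm loc}$, $\dot t>0$, and $\ddot t=\operatorname{Hess}t(V,V)$ for almost every $s$. It is \textbf{future inextendible} if $t\to+\infty$ as $s\to s_*$, and \textbf{future complete} if $s_*=+\infty$.
\end{definition}

For smooth metrics the slices are Cauchy surfaces, so these notions of inextendibility and completeness are the usual ones. In general, $|dx/dt|\le1$ along causal curves, and a curve on which $t$ is bounded has a future endpoint in the quotient.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\step{1}{Lapse and twists}
By Proposition~\ref{prop-Y} and Lemma~\ref{lem-R}, we have $W\le3\Cs t^{15/8}$ for $M=1$, $M=|dy|_h$, and $M=|dz|_h$. Since $M(\Omega^{-1}+t|K|)=\sqrt R+2\sqrt Y$, the triangle inequality gives \eqref{main-bounds}. The bounds on $K$ hold at every point, by continuity. The length of a normal curve is $\int\Omega\,dt$.

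\step{2}{Completeness}
Along a geodesic, \eqref{main-bounds} yields $\frac12t\,\mathsf M|K|\le C_1t^{15/16}$, where $C_1$ depends on $C$, $m$, and $j$. By \eqref{H1}, the ratio $q:=\dot t/t$, regarded as a function of $t$, satisfies
\[
\frac{dq}{dt}=\frac{t\ddot t-\dot t^{\,2}}{t^2\,\dot t}\le2C_1\,t^{-17/16}+\frac{C_1^2\,t^{-9/8}}q .
\]
Where $q\ge1$, the right-hand side is bounded by an integrable function of $t$. Hence $q\le C_2$ for some constant $C_2$, and $t(s)\le t(0)\,e^{C_2s}$. The area cannot become infinite for a finite value of $s$.

\step{3}{Polynomial rate}
Suppose that $\alpha_\pm$ are bounded near $t_0$. In Case I, we enlarge $\Cs$ so that $B\ge|\alpha_\pm|$ near $t_0$. Then $\Fc_\pm$ vanish there, and hence at all times by Proposition~\ref{prop-excess}. Thus $|\alpha_\pm|\le2+3B$. Using $w\le\frac{31}{15}$, we get
\[
R\,|\alpha_\pm|\le\big(2w+\tfrac{27}{10}w^{1/4}\big)\Cs t^\gamma\le8\,\Cs t^\gamma
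\]
almost everywhere, for $j=dy$ and $j=dz$. We choose representatives of $\alpha_\pm$ for which this holds everywhere. Then \eqref{H2} gives $t\ddot t\le\frac34\dot t^{\,2}+C_3t^\gamma$, that is,
\[
\frac{d}{dt}\,\dot t^{\,2}\le\frac{3}{2t}\,\dot t^{\,2}+2C_3\,t^{\gamma-1}.
\]
Since $\gamma>3/2$, we conclude that $\dot t\lesssim t^{15/16}$, and therefore $t\lesssim(1+s)^{16}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-limit}]
The hypotheses of \cite[Theorem 1.2]{LL} include a uniform lower bound on $L_0$. By \cite[Proposition 6.10 and Lemma 7.5]{LL}, they also give a uniform bound $I_0$, once $P$ and $Q$ are normalized to vanish at one point. The constant in \eqref{main-bounds} is thus uniform along the sequence. The bound passes to the limit, since $\log\Omega$ and $K$ converge almost everywhere by \cite[Theorem 5.3]{LL}.
\end{proof}

\section{Concluding observations}

\subsection{Other matter models}

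The matter enters the proof only through the inequalities \eqref{cone} and the conditions in Definition~\ref{def-adm}. Beyond these, no equation of state or entropy inequality is used. For instance, an additional massless scalar field only increases $\nu_\pm$, so the theorem applies to the coupled system in the same regularity class. Kinetic matter with twists is not covered, because it does not carry $\Kt$ along a single causal direction and (A3) fails in general.

\subsection{Perspectives}

The exponent $15/16$ was chosen to keep the algebra of Section~\ref{sec4} short, and we do not claim that it is optimal. Our argument does not identify the late-time asymptotics of the flow.

We have also not addressed the local existence or uniqueness of geodesics with prescribed data when the connection is rough; see \cite{LS-G} for vacuum Gowdy metrics. The theorem applies to every curve satisfying Definition~\ref{def-geo}. The estimates \eqref{main-bounds} and the divergence of proper time do not depend on a notion of geodesic.

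\end{document}
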